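\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\def\F{\mathbb F}
\def\O{\mathcal O}
\def\P{\mathcal P}
\newenvironment{pf}[1][]{\noindent{\it Proof#1:}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Distance-regular graphs of negative type\\ and Hermitian hemisystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ denote a distance-regular graph with classical parameters
$(D,b,\alpha,\beta)$, where $b<-1$ and $D\geq 4$. The known examples are the
Hermitian dual polar graphs and the Hermitian forms graphs. Work of Weng from
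1999 leaves one further family of parameters undecided. We show that every
graph in this family is induced on a hemisystem of a Hermitian dual polar
graph of diameter $D$. We then show that such a hemisystem can exist only in
characteristic at least $2D-1$. It follows that $\Gamma$ is one of the known
graphs whenever $D>(p+1)/2$, where $p$ is the least prime divisor of $b$. In
particular the classification is complete for all $D\geq 4$ if $b$ is divisible
by $2$, $3$ or $5$.
\end{abstract}

\section{Distance-regular graphs of negative type}

\noindent
Let $\Gamma$ denote a distance-regular graph with vertex set $X$, distance
function $\partial$, diameter $D$ and intersection numbers $c_i,a_i,b_i$; see
\cite{BCN} for these terms. For an integer $b$ write
$[i]_b=1+b+\cdots+b^{i-1}$.

\begin{definition}\rm
\cite[Section~6.1]{BCN}
The graph $\Gamma$ has {\it classical parameters} $(D,b,\alpha,\beta)$ whenever
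\[
c_i=[i]_b(1+\alpha[i-1]_b),\qquad
b_i=([D]_b-[i]_b)(\beta-\alpha[i]_b)\qquad (0\leq i\leq D).
\]
If moreover $b<-1$ then $\Gamma$ is said to have {\it negative type}.
\end{definition}

\noindent
A graph with classical parameters is $Q$-polynomial. The classification of the
$Q$-polynomial distance-regular graphs of large diameter is the problem of
Bannai and Ito \cite{BI}, and it is the problem for which tridiagonal pairs were
introduced \cite{ITT}. Each irreducible module for the subconstituent algebra of
such a graph carries a tridiagonal pair. Ito, Nomura and Terwilliger \cite{INT}
classified the sharp tridiagonal pairs, and so described the modules that are
algebraically possible. Their theorem does not say which graphs exist. We take
up that question for negative type.

\medskip
\noindent
The following is known. Terwilliger \cite{Ter} showed that a graph of negative
type has no kites. Weng \cite{W97,W98,W99} built on this to show that if
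$D\geq 4$, $a_1\neq 0$ and $c_2>1$, then $\Gamma$ is a Hermitian dual polar
graph, or a Hermitian forms graph, or has classical parameters
\begin{equation}\label{eq:weng}
\Bigl(D,\;-q,\;-\frac{q+1}{2},\;-\frac{(-q)^D+1}{2}\Bigr)
\end{equation}
with $q$ an odd prime power. The cases $a_1=0$ and $c_2=1$ give nothing further;
see Section~4. No graph with parameters (\ref{eq:weng}) and $D\geq 3$ is known,
and the existence of such graphs is a long-standing question; see the survey
\cite{DKT}.

\medskip
\noindent
Vanhove \cite{Van} showed that a hemisystem of the Hermitian dual polar graph of
diameter $D$ would induce a graph with parameters (\ref{eq:weng}). In diameter
$2$ hemisystems exist for $q=3$ \cite{Seg}, and indeed for all odd $q$ \cite{CP}.
See \cite{BLL} for related results and small cases in diameter $3$. A hemisystem
yields a set with two intersection numbers in a projective space. Ihringer
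\cite{Ihr} used Ramsey theory to exclude such sets when the dimension is
sufficiently large in terms of $q$; the resulting threshold is enormous.

\medskip
\noindent
We prove two theorems. The first is the converse of Vanhove's result: for
$D\geq 4$ every graph with parameters (\ref{eq:weng}) comes from a hemisystem.
The second says that a hemisystem in diameter $d$ requires characteristic
$p\geq 2d-1$, whatever the size of the field. Together they finish the
classification of negative type for $D\geq 4$ and $D>(p+1)/2$. We do not obtain
a bound on $D$ that is independent of $p$: for $p\geq 7$ and
$4\leq D\leq (p+1)/2$ the existence of hemisystems stays open.

\medskip
\noindent
The argument runs as follows. For the first theorem we take the closed subgraphs
of diameter $D-1$ as the points of a geometry, as Cameron \cite{Cam} did for near
polygons. Our graph is not a near polygon, since a vertex need not have a unique
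nearest vertex in such a subgraph. We use the $Q$-polynomial property to show
that it still has a unique direction towards the subgraph. This makes the
geometry a polar space. For the second theorem we turn a hemisystem into a
$\pm1$-valued function $\Phi$ on a projective space whose line sums are divisible
by $q$. A theorem of Chandler, Sin and Xiang \cite{CSX} restricts the monomials
that occur in $\Phi$. If $p<2d-1$ then these restrictions force the sum of
$\Phi^2$ to vanish modulo $p$, although this sum counts the points of the space.

\medskip
\noindent
Section 2 gives the definitions that we need, and Section 3 states the results.
Sections 4--7 concern graphs, and Sections 8, 9 concern hemisystems. The proofs
are assembled in Section 10.

\section{Hemisystems}

\noindent
Given an integer $q\geq 2$ we always write
\[
Q=q^2,\qquad m=\frac{q+1}{2},\qquad [i]=[i]_Q .
\]
Let $q$ denote a prime power and let $d\geq 2$. Give $\F_Q^{2d}$ a nondegenerate
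Hermitian form. The totally isotropic subspaces form the polar space
$H(2d-1,Q)$. Those of dimension $d$ are called {\it generators}, and there are
$\prod_{i=1}^d(q^{2i-1}+1)$ of them. They are the vertices of the {\it Hermitian
dual polar graph} ${}^2\!A_{2d-1}(q)$, in which two generators have distance $i$
whenever they meet in dimension $d-i$. Its intersection numbers are
\begin{equation}\label{eq:dp}
c_i=[i],\qquad a_i=(q-1)[i],\qquad b_i=q([d]-[i]).
\end{equation}
By a {\it pencil} we mean the set of $q+1$ generators that contain a given
totally isotropic subspace of dimension $d-1$. Every generator is in $[d]$
pencils, and every triangle of the graph is in a pencil. See
\cite[Section~9.4]{BCN} for these facts. The {\it Hermitian forms graph}
${\rm Her}_q(d)$ has as vertices the $d\times d$ Hermitian matrices over $\F_Q$,
two being adjacent whenever their difference has rank $1$.

\begin{definition}\rm
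Assume $q$ is odd. A {\it hemisystem} of ${}^2\!A_{2d-1}(q)$ is a set of
generators that contains exactly $m$ members of each pencil. Its {\it sign
function} $f$ is $1$ on the hemisystem and $-1$ on the other generators.
\end{definition}

\noindent
The next identity is due to Vanhove \cite{Van}. We include the short proof.

\begin{lemma}\label{lem:mu}
Let $f$ denote the sign function of a hemisystem, and let $L,L'$ denote
generators at distance $2$. Then the sum of $f$ over the common neighbors of
$L,L'$ equals $-q(f(L)+f(L'))$.
\end{lemma}
\begin{pf}
Since $f$ sums to zero on each pencil, it is an eigenvector of the graph with
eigenvalue $-[d]$. By (\ref{eq:dp}) the cosine sequence for this eigenvalue is
$(-q)^{-i}$. So there are unit vectors $\hat K$, one for each generator $K$, such
that $\langle \hat K,\hat K'\rangle=(-q)^{-\partial(K,K')}$ and $f(K)$ is a linear
function of $\hat K$. The $Q+1$ common neighbors $K$ of $L,L'$ are mutually at
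distance $2$. Therefore $\sum_K\hat K+q(\hat L+\hat L')$ has square norm
$2(Q+1)+2(Q+1)-4(Q+1)=0$.
\end{pf}

\section{Statement of results}

\begin{theorem}\label{thm:main}
Let $\Gamma$ denote a distance-regular graph with classical parameters
$(D,b,\alpha,\beta)$, where $b<-1$ and $D\geq 4$. Then $q=-b$ is a power of a
prime $p$, and one of the following holds.
\begin{enumerate}
\item[\rm (i)] $\Gamma$ is the Hermitian dual polar graph ${}^2\!A_{2D-1}(q)$.
\item[\rm (ii)] $\Gamma$ is the Hermitian forms graph ${\rm Her}_q(D)$.
\item[\rm (iii)] $p\geq 2D-1$, and $\Gamma$ is the subgraph of
${}^2\!A_{2D-1}(q)$ induced on a hemisystem.
\end{enumerate}
\end{theorem}

\noindent
Conversely each graph in (i)--(iii) has negative type, by \cite[Section~6.2]{BCN}
and \cite{Van}.

\begin{corollary}\label{cor:main}
With the above notation, assume $D>(p+1)/2$. Then $\Gamma$ is
${}^2\!A_{2D-1}(q)$ or ${\rm Her}_q(D)$. This applies to every $D\geq 4$ if $b$
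is divisible by $2$, $3$ or $5$.
\end{corollary}

\noindent
The new content of Theorem \ref{thm:main} lies in the next two results.

\begin{theorem}\label{thm:embed}
Let $\Gamma$ denote a distance-regular graph with classical parameters
{\rm (\ref{eq:weng})}, where $D\geq 4$ and $q\geq 3$ is an odd prime power. Then
$\Gamma$ is isomorphic to the subgraph of ${}^2\!A_{2D-1}(q)$ induced on a
hemisystem.
\end{theorem}

\begin{theorem}\label{thm:hemi}
Let $q$ denote a power of an odd prime $p$, and let $d\geq 2$. If
${}^2\!A_{2d-1}(q)$ has a hemisystem, then $p\geq 2d-1$.
\end{theorem}

\noindent
By \cite{CP} the bound in Theorem \ref{thm:hemi} is attained when $q$ is a power
of $3$ and $d=2$.

\section{The reduction to Weng's family}

\noindent
This section collects known results.

\begin{definition}\rm
A nonempty set $Y\subseteq X$ is called a {\it flat} whenever it contains every
vertex $z$ such that $\partial(x,z)+\partial(z,y)\leq\partial(x,y)+1$ for some
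$x,y\in Y$. A flat of diameter $j$ is called a {\it $j$-flat}. The graph $\Gamma$
is {\it $D$-bounded} whenever, for each $j$, any two vertices at distance $j$ lie
in a $j$-flat that induces a regular subgraph.
\end{definition}

\noindent
Flats are the weak-geodetically closed subgraphs of \cite{W98}.

\begin{proposition}\label{prop:known}
Assume $\Gamma$ has negative type and $D\geq 4$. Put $q=-b$.
\begin{enumerate}
\item[\rm (i)] {\rm \cite{Ter,W98,Suz,Hir,HPW}} If $b_1>b_2$ then $\Gamma$ is
$D$-bounded.
\item[\rm (ii)] {\rm \cite{W97}} If $\Gamma$ is $D$-bounded then
$\beta=\alpha(1+b^D)/(1-b)$.
\item[\rm (iii)] {\rm \cite{W99}} If $c_2>1$ and $a_1\neq 0$, then $\Gamma$ is
${}^2\!A_{2D-1}(q)$, or is ${\rm Her}_q(D)$, or has parameters
{\rm (\ref{eq:weng})} with $q$ an odd prime power.
\item[\rm (iv)] {\rm \cite{Hir,IS}} If $c_2>1$ and $a_1=0$, then $\Gamma$ is
${\rm Her}_2(D)$ or has parameters {\rm (\ref{eq:weng})} with $q=3$.
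\end{enumerate}
\end{proposition}

\noindent
The sources for (i) and (iv) assume $a_2\neq 0$. This is automatic here: it holds
in any distance-regular graph with $a_1\neq 0$ and $D\geq 3$, and for $a_1=0$ it
follows from
\begin{equation}\label{eq:a2}
a_2=(q-1)(c_2+q-1-a_1).
\end{equation}

\begin{corollary}\label{cor:red}
Assume $\Gamma$ has negative type and $D\geq 4$. Then $\Gamma$ is
${}^2\!A_{2D-1}(q)$, or is ${\rm Her}_q(D)$, or has parameters
{\rm (\ref{eq:weng})} with $q$ an odd prime power.
\end{corollary}
\begin{pf}
By Proposition \ref{prop:known}(iii),(iv) it suffices to exclude $c_2=1$. Suppose
$c_2=1$. If $b_1>b_2$ then Proposition \ref{prop:known}(i),(ii) gives
$(a_1+1)(q+1)=c_2+q-1=q$, which is impossible. So $b_1=b_2$. Then $a_2=a_1$, and
(\ref{eq:a2}) gives $a_1=q-1$. The classical parameters satisfy
$c_i+a_i=[i]_b(a_1+1-\alpha b[i-1]_b)$, so $a_i=a_1c_i$ for all $i$. Hence
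$\Gamma$ is a $Q$-polynomial regular near $2D$-gon with at least three points on
each line. By \cite{DV} such a graph with $D\geq 4$ is a Hamming graph or a dual
polar graph. Both have $c_2>1$.
\end{pf}

\section{The flats through a vertex}

\noindent
In Sections 5--7 the graph $\Gamma$ is as in Theorem \ref{thm:embed}. From
(\ref{eq:weng}) we get
\begin{equation}\label{eq:par}
c_i=\frac{(1-b^i)(1+b^{i-1})}{2(q+1)},\qquad c_i+a_i=(m-1)[i]
\qquad (1\leq i\leq D).
\end{equation}
In particular $b_1>b_2$, so $\Gamma$ is $D$-bounded. The results of this section
are essentially in \cite{W97,W99}; we prove them in the form that we use.

\medskip
\noindent
A nonempty intersection of flats is a flat. If $Y$ is a flat and $z\notin Y$ is
adjacent to $x\in Y$, then by the definition of a flat
\begin{equation}\label{eq:gate}
\partial(z,y)=1+\partial(x,y)\qquad (y\in Y).
\end{equation}
In particular $x$ is the only neighbor of $z$ in $Y$.

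\begin{lemma}\label{lem:flat}
The following hold for $1\leq j\leq D$.
\begin{enumerate}
\item[\rm (i)] Two vertices $x,y$ at distance $j$ lie in a unique $j$-flat
$\Delta(x,y)$, and every flat that contains $x,y$ contains $\Delta(x,y)$.
\item[\rm (ii)] A $j$-flat induces a distance-regular graph with valency
$(m-1)[j]$ and intersection numbers $c_i,a_i$ $(1\leq i\leq j)$.
\item[\rm (iii)] A $j$-flat has $\frac12\prod_{i=1}^j(q^{2i-1}+1)$ vertices.
\end{enumerate}
\end{lemma}
\begin{pf}
(i), (ii) Let $Y$ denote a regular $j$-flat that contains $x,y$. If $u,v\in Y$
have distance $i$, then $Y$ contains every neighbor of $v$ within distance $i$ of
$u$. So $Y$ has valency $c_j+a_j$ and is distance-regular as stated.

Let $Y'$ denote any flat that contains $x,y$. Call $u\in Y\cap Y'$ {\it extreme}
if it has distance $j$ from some $v\in Y\cap Y'$. In that case all the neighbors
of $u$ or $v$ in $Y$ belong to $Y'$. A neighbor $u'\in Y$ of $u$ has distance $j$
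from $v$ or from a neighbor of $v$ in $Y$, so $u'$ is extreme too. Since $x$ is
extreme and $Y$ is connected, $Y\subseteq Y'$. If $Y'\neq Y$ then $Y'$ has
diameter greater than $j$ by (\ref{eq:gate}).

\noindent
(iii) By (ii) and (\ref{eq:par}), the number of vertices of the flat at distance
$i$ from one of its vertices is
\[
\frac{q^i+(-1)^i}{2}\,Q^{i(i-1)/2}\,
\frac{[j][j-1]\cdots[j-i+1]}{[i][i-1]\cdots[1]}.
\]
By the $q$-binomial theorem the sum over $i$ is
$\frac12\prod_{l=0}^{j-1}(1+qQ^l)+\frac12\prod_{l=0}^{j-1}(1-Q^l)$. The second
product is zero.
\end{pf}

\begin{lemma}\label{lem:proj}
For $x\in X$, the flats that contain $x$ form the subspace lattice of a
projective space $\Pi_x$ of dimension $D-1$ and order $Q$. The $j$-flats are the
subspaces of dimension $j-1$.
\end{lemma}
\begin{pf}
The points of $\Pi_x$ are the $1$-flats through $x$. A $1$-flat is a clique of
size $m$, so a $j$-flat through $x$ contains $[j]$ points. Let $Y$ denote a
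$j$-flat through $x$, and let $z\notin Y$ be adjacent to $x$. Pick $y\in Y$ at
distance $j$ from $x$. By (\ref{eq:gate}) and Lemma \ref{lem:flat}(i),
$\Delta(z,y)$ is a $(j+1)$-flat and is the smallest flat that contains $Y$ and
$z$. So any two points lie in a unique $2$-flat, and any three points lie in a
$3$-flat. The points and $2$-flats in a $3$-flat form a
$2$-$(Q^2+Q+1,Q+1,1)$ design, that is, a projective plane. Hence the axioms of
Veblen and Young hold. Each flat is a subspace of the stated dimension, and by
adding one point at a time we obtain every subspace as a flat.
\end{pf}

\noindent
We will often use the following consequence. Let $M$ denote a $(j-1)$-flat inside
a $j$-flat $Y$. An $i$-flat in $Y$ that meets $M$ is contained in $M$ or meets
$M$ in an $(i-1)$-flat.

\section{The direction from a vertex to a flat}

\noindent
Let $Y$ denote a $j$-flat with $j\geq 2$, and let $M\subseteq Y$ denote a
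$(j-1)$-flat. Let $Y_2$ denote the set of vertices in $Y$ at distance exactly $2$
from $M$.

\begin{definition}\rm
For $y\in Y_2$, a $2$-flat through $y$ is called {\it special} whenever it meets
$M$. Let $w(y)$ denote the number of special $2$-flats through $y$.
\end{definition}

\noindent
The special $2$-flats through $y$ are the flats $\Delta(y,v)$ with $v\in M$ and
$\partial(y,v)=2$. Each lies in $Y$ and meets $M$ in a $1$-flat.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item[\rm (i)] Exactly $m|M|Q^{j-1}$ vertices of $Y$ have distance at least $2$
from $M$.
\item[\rm (ii)] $\sum_{y\in Y_2}w(y)=m|M|Q^{j-1}[j-1]$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) By Lemma \ref{lem:flat} we have $|Y|-|M|=qQ^{j-1}|M|$, and each vertex of $M$
has $(m-1)Q^{j-1}$ neighbors in $Y\setminus M$. By (\ref{eq:gate}) no vertex is
counted twice. Now use $q-(m-1)=m$.

\noindent
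(ii) By Lemma \ref{lem:proj} each vertex of $M$ lies in $[j-1]Q^{j-2}$ of the
$2$-flats $\Delta\subseteq Y$ with $\Delta\not\subseteq M$. So
$|M|[j-1]Q^{j-2}/m$ such flats meet $M$. Let $\Delta$ denote one of them. If
$y\in\Delta\setminus M$ has a neighbor in $M$, then by (\ref{eq:gate}) this
neighbor lies in $\Delta$. So $\Delta\cap Y_2$ consists of the vertices of
$\Delta$ at distance $2$ from $\Delta\cap M$. By (i) there are $m^2Q$ of these.
\end{pf}

\noindent
The next lemma is where the $Q$-polynomial property enters.

\begin{lemma}\label{lem:hex}
Assume $j=3$. Then $w(y)=Q+1$ for all $y\in Y_2$.
\end{lemma}
\begin{pf}
The flat $M$ is strongly regular, with valency $\kappa=(m-1)(Q+1)$ and parameters
$a_1=(q-3)/2$, $c_2=(q-1)^2/2$. Its other eigenvalues are $q-1$ and
$\theta=-(Q-q+2)/2$. Let $A$ denote its adjacency matrix.

By \cite[Corollary~8.4.2]{BCN} the graph $\Gamma$ has a primitive idempotent $E$
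with entries $E_{uv}=\xi+\zeta b^{-\partial(u,v)}$, where $\zeta\neq 0$. Let
$\phi$ denote an eigenvector of $A$ with eigenvalue $q-1$. The restriction of $E$
to $M\times M$ is
\[
\xi J+\zeta\bigl(I-q^{-1}A+q^{-2}(J-I-A)\bigr),
\]
and this matrix kills $\phi$. Since $E$ is positive semidefinite, $\phi$ is
orthogonal to the restriction to $M$ of every column of $E$.

Let $W$ denote the set of vertices in $M$ at distance $2$ from $y$, and let $\chi$
denote its characteristic vector. The other vertices of $M$ have distance $3$
from $y$. Using column $y$ of $E$ we find that $\phi$ is orthogonal to $\chi$.
Therefore
\begin{equation}\label{eq:equit}
A\chi=\theta\chi+\nu{\bf 1}
\end{equation}
for some scalar $\nu$.

For $v\in W$ the $1$-flat $\Delta(y,v)\cap M$ is contained in $W$. Each neighbor
of $v$ in $W$ lies in $\Delta(y,v)$ by the definition of a flat. So $W$ induces a
disjoint union of $w(y)$ cliques of size $m$. Evaluating (\ref{eq:equit}) on $W$
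gives $\nu=m-1-\theta=(Q+1)/2$. Summing (\ref{eq:equit}) over $M$ gives
$(\kappa-\theta)|W|=\nu|M|$. Here $\kappa-\theta=(q^3+1)/2$ and $|M|=m(q^3+1)$.
Hence $|W|=m(Q+1)$.
\end{pf}

\begin{lemma}\label{lem:two}
Assume $j\geq 3$. Then every vertex of $Y$ is within distance $2$ of $M$. For
$y\in Y_2$ we have $w(y)=[j-1]$, and any two special $2$-flats through $y$ lie in
a common $3$-flat.
\end{lemma}
\begin{pf}
For $j=3$ the first assertion follows by comparing Lemmas \ref{lem:count} and
\ref{lem:hex}. Suppose that it fails for some $j$. Then some $y\in Y$ has distance
exactly $3$ from $M$, attained at $v$ say. The $3$-flat $\Delta(y,v)$ meets $M$
in a $2$-flat at distance $3$ from $y$. This contradicts the case $j=3$.

Pick $y\in Y_2$ and a special $2$-flat $\Delta$ through $y$. Exactly $[j-2]$ of
the $3$-flats in $Y$ contain $\Delta$, and any two of them meet in $\Delta$. Each
meets $M$ in a $2$-flat, so by Lemma \ref{lem:hex} it contains exactly $Q+1$
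special $2$-flats through $y$. Therefore exactly $1+Q[j-2]=[j-1]$ special
$2$-flats through $y$ share a $3$-flat with $\Delta$. In particular
$w(y)\geq[j-1]$. By Lemma \ref{lem:count} and the first assertion, the average of
$w$ over $Y_2$ is $[j-1]$. So equality holds for every $y$, and the result
follows.
\end{pf}

\begin{proposition}\label{prop:dir}
Let $M$ denote a $(D-1)$-flat and pick $y\in X\setminus M$. Then there exists a
$1$-flat $\ell$ through $y$ with the following property: a $(D-1)$-flat through
$y$ meets $M$ if and only if it contains $\ell$.
\end{proposition}
\begin{pf}
First suppose that $y$ has a neighbor $x\in M$. By (\ref{eq:gate}) any flat
through $y$ that meets $M$ contains $x$. So we may take $\ell=\Delta(x,y)$.

Otherwise apply Lemma \ref{lem:two} with $Y=X$. The special $2$-flats through $y$
are $[D-1]$ mutually intersecting lines of $\Pi_y$. They do not all lie in one
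plane, by Lemma \ref{lem:hex} and since $[D-1]>Q+1$. Hence they pass through a
common point $\ell$ of $\Pi_y$. By their number they are all the lines through
$\ell$.

Let $M'$ denote a $(D-1)$-flat through $y$. If $M'$ contains $\ell$ then it
contains a special $2$-flat, so it meets $M$. Conversely assume that $M'$ meets
$M$. Then $M\cap M'$ is a $(D-2)$-flat. Since $D-1\geq 3$, Lemma \ref{lem:two}
applies to $M\cap M'\subseteq M'$. It gives a vertex $v\in M\cap M'$ at distance
$2$ from $y$. Now $\ell\subseteq\Delta(y,v)\subseteq M'$.
\end{pf}

\section{The polar space $\P$}

\begin{definition}\rm
Let $\P$ denote the geometry whose points are the $(D-1)$-flats and whose lines
are the $(D-2)$-flats, with incidence given by inclusion. For $y\in X$ let $\P_y$
denote the set of points of $\P$ that contain $y$.
\end{definition}

\noindent
By Lemma \ref{lem:proj} each line of $\P$ has $Q+1$ points, and two points are
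collinear if and only if they meet as flats. Moreover $\P_y$ is a singular
subspace of $\P$, isomorphic to the dual of $\Pi_y$.

\begin{proposition}\label{prop:polar}
The geometry $\P$ is isomorphic to $H(2D-1,Q)$, and each $\P_y$ is a generator.
\end{proposition}
\begin{pf}
Let $M$ denote a point and let $N$ denote a line not incident with $M$. Pick
$y\in N\setminus M$ and let $\ell$ be as in Proposition \ref{prop:dir}. The points
of the line $N$ that are collinear with $M$ are those that contain $\ell$. This is
all of them if $\ell\subseteq N$, and exactly one otherwise.

By Proposition \ref{prop:dir} a point $M\notin\P_y$ is not collinear with every
point of $\P_y$. So no point is collinear with all points, and $\P_y$ is a maximal
singular subspace. By the theorem of Buekenhout and Shult \cite{BS}, $\P$ is a
nondegenerate polar space of rank $D$.

By Tits \cite{Tits}, a finite polar space of rank $D\geq 3$ with lines of size
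$Q+1\geq 3$ is a classical polar space over $\F_Q$. It has
$[D](Q^{D-1+\varepsilon}+1)$ points for some
$\varepsilon\in\{0,\frac12,1,\frac32,2\}$, and $\varepsilon=\frac12$ occurs only
for $H(2D-1,Q)$. By Lemma \ref{lem:flat}(iii) the number of points of $\P$ is
$|X|[D]/|M|=[D](q^{2D-1}+1)$. So $\varepsilon=\frac12$.
\end{pf}

\section{Functions with divisible line sums}

\noindent
We now leave the graph $\Gamma$. In Sections 8, 9 let $q=p^e$ with $p$ an odd
prime. Let $\O$ denote the ring of integers in the unramified extension of
$\mathbb Q_p$ with residue field $\F_Q$. Let ${\rm ord}$ denote the valuation with
${\rm ord}(p)=1$. Let $T:\F_Q\to\O$ denote the Teichm\"uller character, with
$T(0)=0$ and $T(0)^0=1$.

\medskip
\noindent
Fix $n\geq 3$. For $u\in\{0,1,\ldots,Q-1\}^n$ define
$T^u(x)=\prod_iT(x_i)^{u_i}$. These monomials form a basis for the $\O$-valued
functions on $\F_Q^n$. Let $U_n$ denote the set of those $u$, other than
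$(Q-1,\ldots,Q-1)$, such that $Q-1$ divides $\sum_iu_i$. The monomials $T^u$
$(u\in U_n)$ form a basis for the $\O$-valued functions on the points of
$PG(n-1,Q)$.

To expand a function on points in this basis, we regard it as a function on
$\F_Q^n$ and give it a suitable value at the origin. Changing this value adds a
multiple of $\prod_i(1-T(x_i)^{Q-1})$. So the coefficient of $T^u$ does not depend
on the value at the origin unless every $u_i$ is $0$ or $Q-1$.

\begin{definition}\rm
For nonzero $u\in U_n$ let $u_{i,k}$ denote the digit of $p^k$ in the base $p$
expansion of $u_i$. We read $k$ modulo $2e$. Define
\[
\lambda_k(u)=\sum_{i}u_{i,k},\qquad
s_k(u)=\frac{1}{Q-1}\sum_{l=0}^{2e-1}\lambda_{k+l}(u)\,p^l .
\]
Let $\nu(u)$ denote the number of $k$ such that $s_k(u)=1$. Put $\nu(0)=0$.
\end{definition}

\noindent
The $s_k(u)$ are positive integers. They form the unique solution of
\begin{equation}\label{eq:type}
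p\,s_{k+1}-s_k=\lambda_k(u)\qquad (k\in\mathbb Z/2e\mathbb Z).
\end{equation}
By a {\it line sum} of a function we mean its sum over the points of a line.

\begin{proposition}\label{prop:csx}
{\rm \cite{CSX}}
For $u\in U_n$ every line sum of $T^u$ is divisible by $p^{\nu(u)}$. Moreover the
powers $p^{\nu(u)}$ $(u\in U_n)$ are the $p$-adic invariant factors of the
point-line incidence matrix of $PG(n-1,Q)$.
\end{proposition}

\noindent
The first assertion is derived in \cite{CSX} from an estimate of Wan \cite{Wan}.

\begin{corollary}\label{cor:csx}
Assume that every line sum of $\Phi=\sum_{u\in U_n}c_uT^u$ is divisible by $q$.
Then ${\rm ord}(c_u)+\nu(u)\geq e$ for all $u\in U_n$.
\end{corollary}
\begin{pf}
Write the vector of line sums of $T^u$ as $p^{\nu(u)}g_u$. The product of the
invariant factors is the greatest common divisor of the maximal minors. So by
Proposition \ref{prop:csx} the matrix with columns $g_u$ has a maximal minor that
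is a unit. Since $\sum_uc_up^{\nu(u)}g_u$ is divisible by $p^e$, so is each
$c_up^{\nu(u)}$.
\end{pf}

\begin{lemma}\label{lem:pair}
Let $\Phi$ denote a $\pm1$-valued function on the points of $PG(n-1,Q)$ whose line
sums are divisible by $q$. Then there exist nonzero $u,u'\in U_n$ that have unit
coefficients in $\Phi$ and satisfy the following.
\begin{enumerate}
\item[\rm (i)] $u_{i,k}+u'_{i,k}\geq p-1$ for all $i,k$.
\item[\rm (ii)] For each $k$, one of $s_k(u),s_k(u')$ is $1$ and the other is at
least $n-1$.
\item[\rm (iii)] $\nu(u)=\nu(u')=e$.
\end{enumerate}
\end{lemma}
\begin{pf}
The sum of $\Phi^2$ over all points is $[n]$, which is a unit. So there exist
$u,u'$ with unit coefficients such that the sum of $T^uT^{u'}$ over all points is
a unit. By Corollary \ref{cor:csx} we have $\nu(u)\geq e$ and $\nu(u')\geq e$. In
particular $u,u'$ are nonzero, so the sum in question is
\[
\frac{1}{Q-1}\prod_{i=1}^n\;\sum_{x\in\F_Q}T(x)^{u_i+u'_i}.
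\]
The $i$th factor is a unit only if $u_i+u_i'$ is $Q-1$ or $2(Q-1)$. This gives
(i). From (i) we get $s_k(u)+s_k(u')\geq n\geq 3$, so $s_k(u)$ and $s_k(u')$ are
never both $1$. There are only $2e$ values of $k$, and (ii), (iii) follow.
\end{pf}

\section{The functions $\Phi_r$}

\noindent
In this section $f$ denotes the sign function of a hemisystem of
${}^2\!A_{2d-1}(q)$, where $d\geq 2$. Write $\bar a=a^q$ for $a\in\F_Q$, and let
$x\cdot y$ denote the usual dot product. We use the space $\F_Q^d\oplus\F_Q^d$
with the form
\[
\langle (x,y),(x',y')\rangle=x\cdot\bar y'-y\cdot\bar x',
\]
which is a scalar multiple of a nondegenerate Hermitian form. Let
$L_0=0\oplus\F_Q^d$. For nonzero $x\in\F_Q^d$ and $t\in\F_q$ let
\[
L(x,t)=\{(ax,y)\;|\;a\in\F_Q,\ y\in\F_Q^d,\ \bar x\cdot y=at\}.
\]
These spaces are generators, and $L(ax,a\bar at)=L(x,t)$ for $a\neq 0$. For fixed
$x$, the generators $L_0$ and $L(x,t)$ $(t\in\F_q)$ form a pencil.

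\begin{definition}\rm
Define $h:\F_Q^d\times\F_q\to\mathbb Z$ by
\[
h(x,t)=f(L(x,t))\ \ (x\neq 0),\qquad h(0,t)=f(L_0)\ \ (t\neq 0),\qquad h(0,0)=0.
\]
For $r\geq 1$, $z\in\F_Q^r$ and $x\in\F_Q^d$ define
$\Phi_r(z,x)=h(x,\,z\cdot\bar z)$.
\end{definition}

\noindent
The function $\Phi_r$ is invariant under nonzero scalars, so it is a function on
the points of $PG(r+d-1,Q)$. Note that $\Phi_1$ is $\pm1$ at every point.

\begin{lemma}\label{lem:lines}
For $r\geq 1$ every line sum of $\Phi_r$ is divisible by $q$.
\end{lemma}
\begin{pf}
Let $S$ denote a $2$-dimensional subspace of $\F_Q^r\oplus\F_Q^d$, and put
$S_0=S\cap(\F_Q^r\oplus 0)$.

First assume $S_0=0$. Then $S=\{(z(x),x)\,|\,x\in W\}$, where
$W\subseteq\F_Q^d$ has dimension $2$ and $z(x)$ is linear in $x$. Put
$H(x,x')=z(x)\cdot\overline{z(x')}$ and
\[
L'=\{(x,y)\;|\;x\in W,\ \bar x'\cdot y=H(x,x')\ \mbox{for all }x'\in W\}.
\]
Then $L'$ is a generator at distance $2$ from $L_0$. For nonzero $x\in W$ the
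generator $L(x,H(x,x))$ meets each of $L_0,L'$ in dimension $d-1$. This gives all
$Q+1$ common neighbors of $L_0,L'$. By Lemma \ref{lem:mu} the line sum is
$-q(f(L_0)+f(L'))$.

Next assume that $S_0$ is spanned by $(z_0,0)$. The other points of the line are
$(z_1+az_0,x)$ $(a\in\F_Q)$, for some $z_1$ and some $x\neq 0$. Put
$t(a)=(z_1+az_0)\cdot\overline{(z_1+az_0)}$. If $z_0\cdot\bar z_0\neq 0$, then
$t(a)$ takes one value of $\F_q$ once and each other value $q+1$ times. So modulo
$q$ the line sum is $f(L_0)+\sum_{t}f(L(x,t))$, which is $0$. If
$z_0\cdot\bar z_0=0$ then $\Phi_r(z_0,0)=0$. In this case $t(a)$ is an affine
function over $\F_q$, so it takes each value a multiple of $q$ times.

Finally assume $S_0=S$. The line sum is $f(L_0)$ times the number of points of the
line at which $z\cdot\bar z\neq 0$. This number is $0$, $Q$ or $Q-q$.
\end{pf}

\noindent
Expand $h$ in monomials:
\[
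h(x,t)=\sum_{j=0}^{q-1}\sum_{v}c(j,v)\,T(t)^j\,T^v(x),
\qquad v\in\{0,1,\ldots,Q-1\}^d.
\]
Since $T(z\bar z)=T(z)^{q+1}$, every monomial of $\Phi_1$ has an exponent of the
form $((q+1)j,v)$ with $0\leq j\leq q-1$. Let $j_k$ denote the digit of $p^k$ in
$j$, with $k$ read modulo $e$. The digits of $(q+1)j$ in positions $k$ and $k+e$
are both equal to $j_k$.

\medskip
\noindent
Apply Lemma \ref{lem:pair} to $\Phi_1$, with $n=d+1$. Write the resulting exponents
as
\[
u=((q+1)j,v),\qquad u'=((q+1)j',v'),
\]
and abbreviate $s_k=s_k(u)$, $s'_k=s_k(u')$. By Lemma \ref{lem:pair}(i),
\begin{equation}\label{eq:jj}
j_k+j'_k\geq p-1\qquad\mbox{for all }k.
\end{equation}
By Lemma \ref{lem:pair}(ii) and (\ref{eq:type}),
\begin{eqnarray}
s_k\neq 1,\ s_{k+1}=1 &\Longrightarrow& j_k\leq\lambda_k(u)=p-s_k\leq p-d,
\label{eq:down}\\
s_k=1,\ s_{k+1}\neq 1 &\Longrightarrow& j'_k\leq\lambda_k(u')=p-s'_k\leq p-d.
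\label{eq:up}
\end{eqnarray}
By Lemma \ref{lem:pair}(iii), each of the two hypotheses holds for some $k$.

\begin{lemma}\label{lem:anti}
For each $k$, exactly one of $s_k,s_{k+e}$ is equal to $1$.
\end{lemma}
\begin{pf}
Since $\nu(u)=e$, it suffices to show that $s_k,s_{k+e}$ are never both $1$.
Suppose that they are. Not every $s_l$ is $1$, so $e\geq 2$ and we may choose $k$
such that $s_k=s_{k+e}=1$ and $s_{k+1}\neq 1$. By (\ref{eq:jj}) and (\ref{eq:up})
we have $j_k\geq d-1\geq 1$. By (\ref{eq:down}) some digit of $j$ is less than
$p-1$. So $0<j<q-1$, and the unit coefficient of $T^u$ in $\Phi_1$ is $c(j,v)$.
We will find a monomial of $\Phi_3$ that violates Corollary \ref{cor:csx}.

Choose integers $i_1,i_2,i_3$, each with $e$ digits, such that the three digits in
position $l$ add up to
\[
j_k-1\ \ (l=k),\qquad\quad j_{k-1}+p\ \ (l=k-1),\qquad\quad j_l\ \ (\mbox{otherwise}).
\]
Since $p\geq 3$ and $p\leq j_{k-1}+p\leq 2p-1$, we can do this with all three
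digits in position $k-1$ nonzero. The digits in position $k$ are at most $p-2$.
Therefore $0<i_1,i_2,i_3<q-1$. Also $i_1+i_2+i_3\equiv j\pmod{q-1}$.

Let $\gamma$ denote the coefficient of $T(t_1)^{i_1}T(t_2)^{i_2}T(t_3)^{i_3}$ in
the function $T(t_1+t_2+t_3)^j$ on $\F_q^3$. It is a Jacobi sum up to a unit:
\[
\gamma=\frac{1}{(q-1)^2}\sum_{\substack{t_1,t_2,t_3\in\F_q^\times\\ t_1+t_2+t_3=1}}
T(t_1)^{-i_1}T(t_2)^{-i_2}T(t_3)^{-i_3}
=\frac{G(i_1)G(i_2)G(i_3)}{(q-1)^2\,G(j)},
\]
where $G(i)$ is the Gauss sum of $T^{-i}$ over $\F_q$. By Stickelberger's theorem
\cite[Chapter~11]{BEW}, for $0<i<q-1$ the valuation of $G(i)$ is the digit sum of
$i$ divided by $p-1$. The digit sums of $i_1,i_2,i_3$ together exceed that of $j$
by $p-1$. Hence ${\rm ord}(\gamma)=1$.

Put $\tilde u=((q+1)i_1,(q+1)i_2,(q+1)i_3,v)$. By homogeneity only the exponent $j$
in the expansion of $h$ contributes to the coefficient of $T^{\tilde u}$ in
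$\Phi_3$. So this coefficient is $c(j,v)\gamma$, which has valuation $1$.

On passing from $u$ to $\tilde u$, the sums $\lambda_{k-1}$, $\lambda_{k-1+e}$ rise
by $p$ and the sums $\lambda_k$, $\lambda_{k+e}$ drop by $1$. By (\ref{eq:type})
the numbers $s_k,s_{k+e}$ rise from $1$ to $2$, and the other $s_l$ are unchanged.
Thus $\nu(\tilde u)=e-2$. Lemma \ref{lem:lines} and Corollary \ref{cor:csx} now
give $1+(e-2)\geq e$, a contradiction.
\end{pf}

\section{The proof of Theorems \ref{thm:main}, \ref{thm:embed} and \ref{thm:hemi}}

\begin{pf}[ of Theorem \ref{thm:embed}]
By Proposition \ref{prop:polar} the map $y\mapsto\P_y$ sends vertices of $\Gamma$
to generators of $H(2D-1,Q)$. For distinct $y,y'\in X$, the set
$\P_y\cap\P_{y'}$ consists of the $(D-1)$-flats that contain $\Delta(y,y')$. By
Lemma \ref{lem:proj} this subspace has vector space dimension $D-\partial(y,y')$.
So the map preserves distance, and identifies $\Gamma$ with an induced subgraph of
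${}^2\!A_{2D-1}(q)$.

A hyperplane of $\P_y$ consists of the $(D-1)$-flats that contain some $1$-flat
$\ell$ through $y$. It is contained in $\P_{y'}$ if and only if $y'\in\ell$. So a
pencil that meets the image of $X$ meets it in exactly $m$ generators. The number
of such pencils is therefore $|X|[D]/m$. By Lemma \ref{lem:flat}(iii) the number of
generators is $2|X|$, so the number of all pencils is $2|X|[D]/(q+1)=|X|[D]/m$.
Hence every pencil meets the image, and the image is a hemisystem.
\end{pf}

\begin{pf}[ of Theorem \ref{thm:hemi}]
Use the notation of Section 9. Choose $k$ such that $s_k\neq 1$ and $s_{k+1}=1$.
Then $j_k\leq p-d$ by (\ref{eq:down}). By Lemma \ref{lem:anti} we have $s_{k+e}=1$
and $s_{k+e+1}\neq 1$. So $j'_k=j'_{k+e}\leq p-d$ by (\ref{eq:up}). Now
(\ref{eq:jj}) gives $p-1\leq 2(p-d)$, that is, $p\geq 2d-1$.
\end{pf}

\begin{pf}[ of Theorem \ref{thm:main}]
By Corollary \ref{cor:red} we may assume that $\Gamma$ has parameters
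(\ref{eq:weng}) with $q$ an odd prime power. Then (iii) holds by Theorems
\ref{thm:embed} and \ref{thm:hemi}.
\end{pf}

\noindent
Corollary \ref{cor:main} follows, since its hypothesis rules out case (iii).

\section{Comments}

\noindent
The method of Section 8 also applies to sets with two intersection numbers. Let
$\Omega$ denote a set of points in a projective space of dimension at least $3$ and
order $Q$. Suppose that the lines meet $\Omega$ in exactly two sizes, both between
$2$ and $Q-1$. Tallini Scafati \cite{TS} showed that $Q=q^2$ is an odd square and
that both sizes are congruent to $(Q+1)/2$ modulo $q$. For such sets the next
result replaces the threshold of \cite{Ihr} by the characteristic.

\begin{theorem}
Let $q$ denote a power of an odd prime $p$. Suppose that a set of points in
$PG(n-1,q^2)$ meets every line in a number of points congruent to $(q^2+1)/2$
modulo $q$. Then $n\leq p+1$.
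\end{theorem}
\begin{pf}
We may assume $n\geq 3$. Apply Lemma \ref{lem:pair} to the function that is $1$ on
the set and $-1$ elsewhere. There exists $k$ such that $s_k(u)\geq n-1$ and
$s_{k+1}(u)=1$. By (\ref{eq:type}) we have $0\leq\lambda_k(u)\leq p-(n-1)$.
\end{pf}

\noindent
A hemisystem in diameter $d$ restricts to a hemisystem in each smaller diameter,
by taking the generators through a fixed totally isotropic subspace. So by Theorem
\ref{thm:main}, what remains of the classification for $D\geq 4$ is the following
question, and a negative answer would complete it.

\begin{problem}\rm
Let $q$ denote a power of a prime $p\geq 7$. Does ${}^2\!A_7(q)$ have a hemisystem?
\end{problem}

\end{document}
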